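# Blind Line Searches of Random Accuracy and the Query Complexity of Optimization from Noisy Comparisons

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines how the cost of minimizing a smooth, strongly convex function from noisy comparisons grows with the dimension $n$. Two values that differ by a small amount $D$ are ranked correctly with an advantage of order at least $|D|^{\kappa-1}$ over a coin toss, and the noise is otherwise arbitrary. Jamieson, Nowak and Recht showed that accuracy $\varepsilon$ costs between $n\varepsilon^{2-2\kappa}$ and roughly $n^{2\kappa-1}\varepsilon^{2-2\kappa}$ comparisons, and left the gap open. For every $\kappa>1$ and every fixed condition number $Q\ge2$, we prove that the answer is $\Theta(n^{\kappa}\varepsilon^{2-2\kappa})$. For $\kappa\ge2$ and high dimension, the dependence on $Q$ is $Q^{\kappa-1}$, up to powers of $\log Q$. The lower bounds use memoryless noise when $\kappa\le2$ and history-dependent noise when $\kappa>2$.

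## I. Introduction

A system that is tuned by human preference, or by the reaction of another system, often reveals only which of two settings is better. Such reports are least reliable when the settings are almost equally good. Jamieson, Nowak and Recht [1] modeled this by an oracle that receives $x,x'\in\mathbb R^n$ and returns $Y\in\{-1,1\}$ with

$$\Pr\{Y=\operatorname{sign}D\}\ge\tfrac12+\min\{\gamma,\mu|D|^p\},\qquad D=f(x)-f(x').\tag{1}$$

Here $p=\kappa-1>0$, $\mu>0$ and $0<\gamma<1/2$.

For smooth, strongly convex $f$, they proved that $\Omega(n/\varepsilon^{2p})$ comparisons are necessary and that $\tilde O(n^{2p+1}/\varepsilon^{2p})$ suffice. They asked for the correct dependence on $n$. For function values with Gaussian noise, which correspond to $p=1$, Shamir [3] obtained the order $n^2/\varepsilon^2$ at a fixed condition number. An upper bound of order $n^2Q/\varepsilon^2$ is known in that model [4]. Kumagai [5] and Saha, Koren and Mansour [6] treated comparisons generated by a fixed, regular function of $D$, which is a stronger assumption than (1). Richtárik and Mahran [7] recently gave a nearly optimal comparison method for smooth convex functions. They list as open the complexity under noise whose advantage vanishes with $D$.

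Our line search resembles those in the blind null-space learning scheme of Noam and Goldsmith [2]. They diagonalize a matrix that is seen only through an unknown monotone function of its quadratic form. Each algebraic step is replaced by bisections that need only order information. The accuracy of these bisections is treated as a resource, and is kept low whenever the outer iteration can tolerate it.

We show that the complexity under (1) has order

$$N=\frac{n^{p+1}}{\mu^2\varepsilon^{2p}},\tag{2}$$

so neither bound of [1] is tight. For $p\ge1$ and high dimension, we refine this to $Q^pN$, up to powers of $\log Q$. The algorithm that attains this rate draws the accuracy of each blind bisection at random. The matching lower bound turns null-space learning into an obstacle: a faster algorithm would have to learn a large part of a hidden null space.

Section II sets up the model. Section III develops the line search, and Section IV gives the algorithms. Section V states the upper and lower bounds, and Section VI concludes. The longer proofs are in the appendices.

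## II. Problem Formulation

Let $f:\mathbb R^n\to\mathbb R$ be $\tau$-strongly convex with an $L$-Lipschitz gradient, and let $Q=L/\tau\ge2$. Denote its minimizer by $x^*$ and put $\Gamma(x)=f(x)-f(x^*)$. We normalize so that $\Gamma(0)\le1$. Recall that

$$\tfrac\tau2\|x-x^*\|^2\le\Gamma(x)\le\tfrac L2\|x-x^*\|^2,\qquad 2\tau\Gamma(x)\le\|\nabla f(x)\|^2\le2L\Gamma(x).\tag{3}$$

**Assumption 1.** Whenever $D\ne0$, inequality (1) holds conditionally on everything that precedes the reply.

The oracle may thus use $f$, the history and private coins, but not the algorithm's future coins. It is *memoryless* if the conditional law of each reply depends only on $f$ and the current pair.

For $0<\varepsilon\le1/2$, let $T(\varepsilon)$ be the least query budget with which a randomized algorithm finds $\hat x$ satisfying $\Gamma(\hat x)\le\varepsilon$ with probability at least $2/3$, for every such $f$ and oracle. The algorithm knows $\tau,L,\mu,p,\gamma$. The positive constants $c,C$ depend only on $p$ and $\gamma$, and may change from line to line.

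A *vote* of resolution $\Delta$ and strength $m\ge1$ repeats one query $\lceil m/\min\{\gamma,\mu\Delta^p\}^2\rceil$ times and returns the majority, breaking ties arbitrarily. It *fails* if $|D|\ge\Delta$ and the result is not $\operatorname{sign}D$. By the Azuma–Hoeffding inequality, failure has conditional probability at most $e^{-2m}$. The cost of a vote is at most

$$Cm\,(1+\mu^{-2}\Delta^{-2p}).\tag{4}$$

We also use Lévy's inequality [8]. If $u$ is uniform on the unit sphere and $\psi$ is $G$-Lipschitz, then

$$\Pr\{|\psi(u)-\mathrm E\psi(u)|>tG/\sqrt n\}\le2e^{-ct^2}.\tag{5}$$

## III. Blind Line Search of Random Accuracy

### A. The Blind Line Search

Fix a point $x$, a unit vector $u$ and a radius $\delta>0$, and define

$$\omega_u(t)=\frac{f(x+(t+\delta)u)-f(x+(t-\delta)u)}{2\delta}.$$

Then $\tau\le\omega_u'(t)\le L$. The values of $\omega_u$ cannot be observed, but its zero can be located by bisection.

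**Table I. LineSearch$(x,u,\delta,t_{\max},b,m)$**

1. Start with the interval $[-t_{\max},t_{\max}]$.
2. While its length exceeds $b/L$, let $t$ be its midpoint. Vote on $(x+(t+\delta)u,\ x+(t-\delta)u)$ with resolution $2\delta b$ and strength $m$. Keep the left half if the result is $+1$, and the right half otherwise.
3. Return the midpoint of the last interval.

**Lemma 1.** If $|\omega_u(0)|\le\tau t_{\max}$ and no vote fails, then the output $t$ satisfies $|\omega_u(t)|\le2b$.

*Proof:* Initially $\omega_u(-t_{\max})\le0\le\omega_u(t_{\max})$. Each step preserves $\omega_u\le b$ at the left endpoint and $\omega_u\ge-b$ at the right endpoint. On the last interval, $\omega_u$ varies by at most $b$. $\square$

### B. Randomizing the Accuracy

The oracle can bias a coarse search in any direction, so averaging coarse searches is not enough. We cancel the bias by multilevel estimation, in the form developed by Giles [9] and by Rhee and Glynn [10].

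Let $b_j=2^{-j}b_0$ for $0\le j\le J$. A search of accuracy $b_j$ returns $t_j$. Only afterwards do we toss a coin $\xi_j\in\{0,1\}$ with mean $1/4$, and we proceed to level $j+1$ if $\xi_j=1$. Let $I_j$ indicate that level $j$ is reached, and set

$$\hat t=t_0+\sum_{j=1}^J4^jI_j(t_j-t_{j-1}).\tag{6}$$

**Observation 2.** For any reals $\lambda,\omega$, put $e_j=-\lambda t_j-\omega$. Then

$$-\lambda\hat t=\omega+\sum_{j<J}4^jI_j(1-4\xi_j)e_j+4^JI_Je_J.\tag{7}$$

*Proof:* Collect the coefficient of each $e_j$ and use $I_{j+1}=I_j\xi_j$. $\square$

Every error except the finest is multiplied by a centered coin that is tossed after the error is fixed.

## IV. Optimization via Blind Line Searches

A *run at scale $\varepsilon$* starts at $x_0$ and lists all of its iterates. We call the procedure *valid* if, whenever $\Gamma(x_0)\le4\varepsilon$, the list contains a point with $\Gamma\le\varepsilon$ with conditional probability at least $1/2$.

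### A. The Blind Descent Run

The first run uses one vote per direction. Let $c_0$ be a small absolute constant, and set

$$\delta=\frac{c_0\sqrt{\tau\varepsilon}}{L},\qquad b=\frac{L\delta}{\sqrt n},\qquad\eta=\frac1{2L}\sqrt{\frac{\tau\varepsilon}n}.$$

Repeat the following $\lceil64nQ\rceil$ times. Draw a uniform unit vector $u$. Let $Y$ be the result of a vote on $(x+\delta u,x-\delta u)$ with resolution $2\delta b$ and strength $\ln(1/c_0)$. Replace $x$ by $x-\eta Yu$.

### B. The Reduced Complexity Run

The second run places its probes farther apart. Their values are then easier to compare, but they carry more nonlinear fluctuation, which we average out using (6). Let $C_0$ be a large absolute constant, and set

$$\ell=\lceil C_0\ln 2Q\rceil,\qquad J=\lceil\log_2(\ell^2\sqrt Q)\rceil,\qquad B=\ell^44^J,$$

$$R=\sqrt{\frac{8\varepsilon}\tau},\qquad\delta=\sqrt{\frac\varepsilon L},\qquad b_j=\frac{2^{-j}L\delta}{\sqrt n},\qquad t_{\max}=\frac{12\ell Q^{3/2}\delta}{\sqrt n}.$$

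**Table II. One step of the reduced complexity run, repeated $8n$ times**

1. Draw independent uniform unit vectors $u_1,\dots,u_B$. All indices are active.
2. For $j=0,\dots,J$:
   - If more than $2B4^{-j}$ indices are active, end the step with $d=0$.
   - For each active $i$, compute $t_{ij}=\mathrm{LineSearch}(x,u_i,\delta,t_{\max},b_j,\ell)$.
   - Then keep each active index independently with probability $1/4$.
3. Form $\hat t_i$ by (6). Let $d$ be the unit vector along $\sum_i\hat t_iu_i$, or $0$ if the sum vanishes.
4. Replace $x$ by the projection of $x+Rd/(2\sqrt n)$ onto the ball of radius $R$ about $x_0$.

### C. Combining the Runs

Put $\varepsilon_s=2^{s-1}\varepsilon$, and let $S\ge0$ be the least integer with $4\varepsilon_S\ge1$. Starting at the origin, perform stages $s=S,\dots,0$.

Stage $s$ makes $s+4$ runs at scale $\varepsilon_s$ from the current point. All listed points then enter a balanced knockout tournament of depth $h$. Its votes have resolution $\varepsilon_s/h$, and the least integer strength for which the union bound on their failure is at most $2^{-s-4}$. The winner becomes the current point.

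## V. Complexity

### A. Relation to Earlier Techniques

The upper bounds use the smoothing identity of Flaxman, Kalai and McMahan [11], and the concentration of symmetric differences exploited by Shamir [12]. Descent along a random direction with a compared sign appears in [6].

The lower bounds perturb a quadratic locally, as in [1] and [3]. The tracker below is a randomized perceptron. Its use to limit information leakage follows the lazy updates of Hardt and Rothblum [13]. Confining the informative queries to a hidden tube is an idea found in Rajaraman's lower bound for bandit convex optimization [14]. Here the construction must also be smooth and strongly convex on all of $\mathbb R^n$, and must work for every exponent in (1).

### B. Upper Bounds

**Theorem 3.** For every $n$,

$$T(\varepsilon)\le CQ^{2p+1}N+CnQ\ln^3(nQ/\varepsilon).$$

*Proof:* See Appendix A.

**Theorem 4.** If $n\ge CQ^8$, then

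$$T(\varepsilon)\le C\ln^C(2Q)\left[Q^{\max\{p,1\}}N+nQ\ln^3(n/\varepsilon)\right].$$

*Proof:* See Appendix B.

### C. Lower Bounds

We first show that a little side information suffices to predict many adaptively chosen linear measurements.

Let $\theta$ lie in a Euclidean unit ball. Inputs $w_1,\dots,w_{T'}$ of norm at most one arrive in order, and may depend on $\theta$ and on the past. A *tracker with budget* $M\ge1$ starts at $\theta_1=0$. On input $w_t$ it predicts $\langle\theta_t,w_t\rangle$, with error $e_t=\langle\theta-\theta_t,w_t\rangle$. Put $\nu=M/T'$ and $\rho_t=\sqrt M|e_t|$. The tracker draws

$$Z_t=\operatorname{sign}e_t\ \text{ with probability }\nu\rho_t^{2p},\qquad Z_t=0\ \text{ otherwise}.$$

Then $\theta_{t+1}$ is the projection of $\theta_t+Z_tw_t/\sqrt M$ onto the unit ball. A *blank* tracker instead draws $Z_t=1$ and $Z_t=-1$ with probability $\nu$ each, and $Z_t=0$ otherwise. It never consults $\theta$.

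**Lemma 5.** If $T'\ge(4M)^{p+1}$, then

$$\mathrm E\sum_t|e_t|^{2p}\le3T'M^{-p}.$$

Moreover, the conditional Kullback–Leibler divergences of the $Z_t$ from the blank law have expected sum at most $(4p+4)M$.

*Proof:* Since $|e_t|\le2$, the hypothesis gives $\nu\rho_t^{2p}\le1$ and $\nu\le1/4$. The expected decrease of $M\|\theta-\theta_t\|^2$ in step $t$ is at least

$$\nu\rho_t^{2p}(2\rho_t-1)\ge\nu(\rho_t^{2p+1}-1).$$

Hence $\mathrm E\sum_t\rho_t^{2p+1}\le2T'$. The first claim follows from $\rho^{2p}\le\rho^{2p+1}+1$. The divergence in step $t$ is at most

$$\nu\rho_t^{2p}\ln\rho_t^{2p}-\ln(1-2\nu)\le2p\nu\rho_t^{2p+1}+4\nu,$$

and summation gives the second claim. $\square$

A reply has *bias* $\beta$ if $\Pr\{Y=1\}=1/2+\beta$. The next lemma converts predictions $D_1,D_2$ of $D$ into predictions of an admissible bias.

**Lemma 6.** There are functions $\beta(D,D_1,D_2)$, $\beta_1(D_1,D_2)$ and $\beta_2(D_2)$, with values in $[-\gamma,\gamma]$, such that a reply of bias $\beta$ satisfies (1) and

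$$|\beta-\beta_1|\le C\mu|D-D_1|^p,\qquad|\beta_1-\beta_2|\le C\mu|D_1-D_2|^p.$$

If $p\le1$, then $\beta$ depends on $D$ alone.

*Proof:* Let $g(D)=\operatorname{sign}(D)\min\{\gamma,\mu|D|^p\}$. For $p\le1$, take $g(D),g(D_1),g(D_2)$ and use $|g(D)-g(D')|\le2\mu|D-D'|^p$.

For $p>1$, put $\beta_2=g(4D_2)$. Put $\beta_1=\beta_2$ if $|D_1-D_2|<|D_2|/2$, and $\beta_1=g(2D_1)$ otherwise. In both cases $\beta_1=g(mD_1)$ for some $m\in[2,8]$. Put $\beta=\beta_1$ if $|D-D_1|<|D_1|/2$, and $\beta=g(D)$ otherwise. Then $\beta=g(m'D)$ for some $m'\ge1$, which gives (1).

If $\beta\ne\beta_1$, then $|D|$ and $|D_1|$ are both at most $3|D-D_1|$. This proves the first estimate. The second follows in the same way. $\square$

**Theorem 7.** If $n\ge C$ and $\mu\varepsilon^p\le c$, then $T(\varepsilon)\ge cN$.

*Proof:* See Appendix C.

**Theorem 8.** If $n\ge CQ^{3p}$ and $\mu\varepsilon^p\le cn^{-(p+1)/2}$, then $T(\varepsilon)\ge cQ^pN$.

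*Proof:* See Appendix D.

**Comment:** For $p\le1$, both theorems hold for the memoryless oracle that satisfies (1) with equality. For $p>1$, the oracle in the proofs consults its trackers and therefore has memory.

### D. The Optimal Rates

**Corollary 9.** Let $n\ge C$, and let $\varepsilon$ be sufficiently small in terms of $n,Q,\mu,p,\gamma$.

a. For every $p>0$, we have $cN\le T(\varepsilon)\le CQ^{2p+1}N$.

b. If $p\ge1$ and $n\ge CQ^{\max\{8,3p\}}$, then $cQ^pN\le T(\varepsilon)\le CQ^pN\ln^C(2Q)$.

*Proof:* Combine Theorems 3, 4, 7 and 8. The additive terms are $o(N)$ as $\varepsilon\to0$. $\square$

The lower bound also adds the factor $Q$ to the bound of [3].

**Corollary 10.** Suppose that a query returns $f(x)$ plus independent $\mathcal N(0,\sigma^2)$ noise. If $n\ge CQ^3$ and $\varepsilon\le c\sigma/n$, then accuracy $\varepsilon$ requires at least $c\sigma^2n^2Q/\varepsilon^2$ queries.

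*Proof:* Follow Appendices C and D with $p=1$ and $\mu=1/\sigma$. In each reference process, center the Gaussian reply at the predicted value of $f(x)$. A prediction error $e$ then contributes divergence $\mu^2e^2/2$. This replaces the use of Lemma 6, and the rest is unchanged. $\square$

## VI. Conclusions

Under Assumption 1, the dimension enters the comparison complexity as $n^\kappa$, with no logarithmic factor. For $\kappa\ge2$ and high dimension, blind bisections of random accuracy also attain the optimal power of the condition number.

Three cases are not settled here. For $\kappa>2$, our lower bounds do not apply if the oracle is required to be memoryless. For $\kappa<2$, they leave the exponent of $Q$ between $\kappa-1$ and $1$. The sharp dependence on $Q$ is proved only when $n$ exceeds a fixed power of $Q$.

## Appendix A. Proof of Theorem 3

*From runs to an algorithm.* Suppose that a valid run at any scale $\varepsilon'$ has $W\ge2$ steps and costs at most $A_0+A_1/(\mu^2\varepsilon'^{2p})$.

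If stage $s$ starts with $\Gamma\le4\varepsilon_s$, then its list contains a point with $\Gamma\le\varepsilon_s$, except with probability $2^{-s-4}$. If no tournament vote fails, each round raises the best surviving value by at most $\varepsilon_s/h$. The stage then ends with $\Gamma\le2\varepsilon_s$. The final point therefore has $\Gamma\le\varepsilon$, except with probability $\sum_s2^{-s-3}\le1/4$.

The tournament's depth and vote strength are at most $C(s+1)\ln W$. Sum the costs using (4), the convergence of $\sum_s(s+4)^{2p+2}4^{-ps}$, and $\ln^{2p+1}W\le CW^p$. This gives

$$T(\varepsilon)\le C\,\frac{A_1+W^{p+1}}{\mu^2\varepsilon^{2p}}+C(A_0+W)\ln^3(W/\varepsilon).\tag{8}$$

*Validity of blind descent.* Let $\Gamma(x)>\varepsilon$. Put $s=\langle\nabla f(x),u\rangle$ and $e=\omega_u(0)-s$. By (3),

$$\mathrm E|s|\ge\|\nabla f(x)\|/\sqrt{2n}\ge\sqrt{\tau\varepsilon/n}.$$

As a function of $u$ on the unit ball, $e$ is odd and $L\delta$-Lipschitz. Thus (5) gives $\mathrm E|e|\le Cb$.

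If the vote does not fail, then $Y\omega_u(0)\ge|\omega_u(0)|-2b$, so $Ys\ge|s|-2|e|-2b$. Given $u$, it fails with probability at most $c_0^2$. For small $c_0$,

$$\mathrm E[Ys]\ge(1-2c_0^2)\,\mathrm E|s|-Cb\ge\tfrac12\sqrt{\tau\varepsilon/n}=L\eta.$$

By smoothness, the step lowers $f$ in expectation by at least $L\eta^2/2=\varepsilon/(8nQ)$. By optional stopping, the expected number of steps before $\Gamma\le\varepsilon$ is at most $32nQ$. Markov's inequality shows that the run is valid.

Its votes have resolution $2c_0^2\varepsilon/(Q\sqrt n)$. Hence $W,A_0\le CnQ$ and $A_1\le CnQ(Q\sqrt n)^{2p}$. The theorem follows from (8). $\square$

## Appendix B. Proof of Theorem 4

Consider a step from $x$ with $\Gamma=\Gamma(x)>\varepsilon$. Put $z=x-x^*$ and $r=\|z\|$. Since $\Gamma(x_0)\le4\varepsilon$, the ball in Table II contains $x^*$. By (3),

$$r\le2R,\qquad r\le\sqrt{2\Gamma/\tau},\qquad\Gamma\le16Q\varepsilon.$$

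Note that $\ell^8Q\le B\le4\ell^8Q$. For large $C_0$, we have $J+1\le\ell$, and each search uses at most $\ell$ votes.

*The signal and its scale.* The function $u\mapsto\omega_u(0)$ is odd. Its Lipschitz constant is at most $\|\nabla f(x)\|+L\delta\le G$, where $G=3\sqrt{L\Gamma}$.

Let $f_\delta(x)$ be the average of $f$ over the ball of radius $\delta$ about $x$. The divergence theorem gives $\mathrm E[\omega_u(0)u]=\nabla f_\delta(x)/n$. The function $f_\delta$ is convex and satisfies $f\le f_\delta\le f+L\delta^2/2$. Therefore

$$\mathrm E[\omega_u(0)\langle u,z\rangle]\ge\frac{f_\delta(x)-f_\delta(x^*)}n\ge\frac\Gamma{2n}.\tag{9}$$

Next,

$$\omega_u'(t)=\frac{\langle\nabla f(x+(t+\delta)u)-\nabla f(x+(t-\delta)u),u\rangle}{2\delta}.$$

It follows that $u\mapsto\omega_u'(0)$ is $2L$-Lipschitz, and that $|\omega_u'(t)-\omega_u'(0)|\le L|t|/\delta$.

Put $\lambda=\mathrm E\,\omega_u'(0)>0$. The algorithm does not know $\lambda$, but it cancels when $d$ is normalized. Write $\omega_i=\omega_{u_i}(0)$, $e_{ij}=-\lambda t_{ij}-\omega_i$ and $y_i=-\lambda\hat t_i$.

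*A good event.* Let $\mathcal G$ be the event that all of the following hold.

1. For every $i$, we have $|\omega_i|\le\ell G/\sqrt n$, $|\langle u_i,z\rangle|\le\ell r/\sqrt n$ and $|\omega_{u_i}'(0)-\lambda|\le2L\ell/\sqrt n$.
2. $\sum_i\omega_i\langle u_i,z\rangle\ge B\Gamma/(2n)-\ell\sqrt B\,Gr/n$.
3. At most $2B4^{-j}$ indices reach each level $j$, and no vote fails.
4. For each $j<J$, the numbers $a_{ij}=4^jI_{ij}e_{ij}\langle u_i,z\rangle$ satisfy $|\sum_i(1-4\xi_{ij})a_{ij}|\le\ell(\sum_ia_{ij}^2)^{1/2}$.
5. The Gram matrix of the $u_i$ has operator norm at most $2$.

Item 1 is controlled by (5). For item 2, use (9) and Bernstein's inequality [8]: the summands are independent products of two subgaussian variables, with subexponential norm at most $CGr/n$. For item 3, use Chernoff's bound with $B4^{-j}\ge\ell^4$, and the failure bound for votes. Item 4 is controlled by Hoeffding's inequality, because the $a_{ij}$ are fixed before the coins of level $j$. For item 5, use Markov's inequality and $\mathrm E\sum_{i\ne i'}\langle u_i,u_{i'}\rangle^2\le B^2/n$.

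Choosing first $C_0$ and then the constant in $n\ge CQ^8$ large enough, we obtain

$$\Pr(\mathcal G^c)\le CB\ell e^{-c\ell}+B^2/n\le\frac1{64B}.\tag{10}$$

*Progress on $\mathcal G$.* Item 1 gives $|\omega_i|\le\tau t_{\max}$, so Lemma 1 applies. For $|t|\le t_{\max}$,

$$|\omega_{u_i}(t)-\omega_i-\lambda t|\le t_{\max}\left(\frac{2L\ell}{\sqrt n}+\frac{Lt_{\max}}\delta\right)\le\frac{168\,\ell^2Q^3L\delta}n\le b_J.$$

The last inequality holds because $\sqrt n\ge336\,\ell^4Q^{7/2}$. Hence $|e_{ij}|\le3b_j$. Items 1 and 3 now give

$$\Big(\sum_ia_{ij}^2\Big)^{1/2}\le\frac{3\ell\sqrt{2B}\,b_0r}{\sqrt n},\qquad\sum_i4^JI_{iJ}|e_{iJ}\langle u_i,z\rangle|\le\frac{6B\ell b_Jr}{\sqrt n}.$$

Also $Gr\le5\sqrt Q\,\Gamma$ and $b_0r/\sqrt n\le\sqrt{2Q}\,\Gamma/n$. Substitute these bounds and items 2 and 4 into (7). With a constant $C$ independent of $C_0$,

$$\sum_iy_i\langle u_i,z\rangle\ge\frac\Gamma n\left(\frac B2-C\ell^3\sqrt{BQ}-CB\ell2^{-J}\sqrt Q\right)\ge\frac{B\Gamma}n\left(\frac12-\frac{2C}\ell\right)\ge\frac{B\Gamma}{4n}.$$

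By (7), the triangle inequality, and items 1, 3 and 5,

$$\Big\|\sum_iy_iu_i\Big\|\le\sqrt2\left(\ell G\sqrt{B/n}+9(J+1)\sqrt{2B}\,b_0\right)\le C\ell\sqrt{BL\Gamma/n}.$$

Since $d$ is the unit vector along $-\sum_iy_iu_i$, for large $C_0$ we have

$$-\langle d,z\rangle\ge\frac1{C\ell}\sqrt{\frac{B\Gamma}{nL}}\ge\frac R{\sqrt n}\qquad\text{on }\mathcal G.$$

*Validity.* The vector $d$ always lies in the span of the $u_i$. The projection of $z$ onto that span has mean square $Br^2/n$. By Cauchy–Schwarz and (10),

$$-\mathrm E\langle d,z\rangle\ge\frac{63R}{64\sqrt n}-2R\sqrt{\frac Bn}\cdot\frac1{8\sqrt B}\ge\frac R{2\sqrt n}.$$

Thus a step lowers $\|x-x^*\|^2$ in expectation by at least $R^2/(4n)$ while $\Gamma>\varepsilon$. The expected number of steps before $\Gamma\le\varepsilon$ is at most $4n$, so the run is valid.

*Cost.* Votes at level $j$ have resolution $2^{1-j}\varepsilon/\sqrt n$. By (4), a run costs at most

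$$CnB\ell^2\sum_{j=0}^J4^{-j}\left(1+\frac{4^{jp}n^p}{\mu^2\varepsilon^{2p}}\right)\le C\ell^C\left(nQ+Q^{\max\{p,1\}}N\right).$$

Apply (8) with $W=8n$. $\square$

## Appendix C. Proof of Theorem 7

We use the chain rule for divergence and two standard facts. Replies with biases $\beta,\beta'\in[-\gamma,\gamma]$ have divergence at most $C(\beta-\beta')^2$. For any two laws $\mathbb P,\mathbb P'$ and any event $E$,

$$\mathbb P(E)\ln\frac1{\mathbb P'(E)}\le\mathrm{KL}(\mathbb P\|\mathbb P')+\ln2.\tag{11}$$

*The functions.* Fix a smooth $\chi:\mathbb R\to[0,1]$ that equals $1$ on $(-\infty,1/4]$ and $0$ on $[1,\infty)$. For a unit vector $v$, let

$$\psi_v(y)=a\langle v,y\rangle\chi(\|y\|^2),\qquad F_v(y)=\tfrac12\|y\|^2-\psi_v(y).$$

Choose the absolute constant $a\in(0,1/2]$ so that $\|\nabla^2\psi_v\|\le1/4$. Then $F_v$ has condition number at most $5/3$, and its minimum is $F_v(av)=-a^2/2$.

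If $\langle v,y\rangle\le\|y\|/2$, then $F_v(y)\ge\|y\|^2/2-a\|y\|/2\ge-a^2/8$. Hence

$$F_v(y)\le\min F_v+a^2/4\quad\Longrightarrow\quad\langle v,y\rangle>\|y\|/2.\tag{12}$$

*Scaling.* Multiply the function by $A=4\varepsilon/a^2$, and rescale its argument so that its curvature lies in $[\tau,L]$. Then $\Gamma(0)=2\varepsilon\le1$. It therefore suffices to treat the unscaled function, with accuracy $a^2/4$ and with $\mu$ replaced by $\tilde\mu=\mu A^p$.

*The oracle.* Let $v$ be uniform on the sphere, and let $\alpha>0$ be a small constant. Put $M=\alpha n$ and $T=\lceil M^{p+1}/\tilde\mu^2\rceil$. Consider an algorithm that makes $T$ queries.

Feed each of its $2T$ query points $y$ to a tracker for $v$ with budget $M$. The input is $y$ if $\|y\|\le1$, and $0$ otherwise. The hypotheses of the theorem ensure that Lemma 5 applies. Replacing $\langle v,y\rangle$ by its prediction gives a prediction $D_1$ of $D$. The oracle replies with bias $\beta(D,D_1,D_1)$.

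*The reference process.* Let $\mathbb P$ be the law of this process. In $\mathbb P'$, make the tracker blank and use bias $\beta_1(D_1,D_1)$. By Lemmas 5 and 6,

$$\mathrm{KL}(\mathbb P\|\mathbb P')\le CM+C\tilde\mu^2TM^{-p}\le C\alpha n,$$

with $C$ independent of $\alpha$. Under $\mathbb P'$, the output is independent of $v$. By (12) and (5), it succeeds with probability at most $2e^{-cn}$. For small $\alpha$ and large $n$, inequality (11) puts the true success probability below $2/3$.

Some fixed $v$ therefore defeats the algorithm. Since $T\ge cN$, the theorem follows. $\square$

## Appendix D. Proof of Theorem 8

For $Q<48$, the claim follows from Theorem 7. Otherwise put $K=Q/48$.

*The functions.* Let $P$ be a uniformly random orthogonal projection of rank $r=\lfloor n/2\rfloor$. Let $v$ be a uniform unit vector in its null space. Define

$$H=P+I/K,\qquad h_1(x)=\tfrac12x^{\mathsf T}Hx,\qquad h_2(x)=2\|x\|^2-3K.$$

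Let $\phi(t)$ equal $0$ for $t\le-1$, $(t+1)^2/4$ for $|t|\le1$, and $t$ for $t\ge1$. Set

$$h=h_1+K\phi\Big(\frac{h_2-h_1}K\Big),\qquad f(x)=h(x)-\frac{a\langle v,x\rangle}{\sqrt K}\,\chi(x^{\mathsf T}Hx).\tag{13}$$

Then $h\ge h_1$ everywhere, $h=h_1$ for $\|x\|^2\le K$, and $h=h_2$ for $\|x\|^2\ge4K$. The gradient of $h$ is locally Lipschitz. Almost everywhere, its Hessian is a convex combination of $H$ and $4I$, plus a positive semidefinite term of norm at most $32$.

The subtracted term in (13) equals $\psi_v(H^{1/2}x)$. It vanishes outside the ellipsoid $\mathcal E=\{x:x^{\mathsf T}Hx<1\}$, on which $\|x\|^2<K$. Its Hessian lies between $-H/4$ and $H/4$. Thus $f$ is $3/(4K)$-strongly convex with a $36$-Lipschitz gradient, and its condition number is at most $Q$.

We have $f(x)\ge F_v(H^{1/2}x)$, and both functions have minimum $-a^2/2$. By (12), an output with error at most $a^2/4$ satisfies

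$$\langle v,H^{1/2}\hat x\rangle>\tfrac12\|H^{1/2}\hat x\|.\tag{14}$$

Rescale as in Appendix C. Let $\Lambda$ be a large absolute constant, and let $\alpha$ be a small constant chosen afterwards. The constants in the estimates below do not depend on $\alpha$. Put

$$k=\lceil n/64\rceil,\qquad T=\big\lceil(\alpha n)^{p+1}K^p/\tilde\mu^2\big\rceil.$$

The hypotheses allow us to assume that $\alpha n\ge1$, $K^{3p}\le n$ and $\tilde\mu^2\le(4n)^{-p-1}$. Consider an algorithm that makes $T$ queries.

*The oracle.* The oracle keeps a subspace $V$, initially $\{0\}$, and processes the $2T$ query points in order. Let $x^\perp$ be the component of $x$ orthogonal to the current $V$. A point $x\in\mathcal E$ is *short* if $\|x^\perp\|\le\Lambda$, and *long* otherwise.

The oracle runs three trackers. Each receives the input $0$ when its condition fails.

| Tracker | Target | Input | Condition | Budget |
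|---|---|---|---|---|
| 1 | $P/\sqrt n$, in Frobenius norm | $xx^{\mathsf T}/(4K)$ | $\lVert x\rVert^2<4K$ | $\alpha n^2$ |
| 2 | $v$ | $x/(2\sqrt K)$ | $\lVert x\rVert^2<4K$ | $\alpha n$ |
| 3 | $v$ | $x^\perp/\Lambda$ | $x$ is short | $\alpha n$ |

Lemma 5 applies to each of them with $T'=2T$. They yield two predictions of $f(x)$.

- The *fine* prediction $f_1(x)$ evaluates (13) with the true $P$. It replaces $\langle v,x\rangle$ by $\langle v,x-x^\perp\rangle$ plus $\Lambda$ times the prediction of tracker 3.
- The *coarse* prediction $f_2(x)$ equals $h_2(x)=f(x)$ if $\|x\|^2\ge4K$. Otherwise it evaluates (13) with $x^{\mathsf T}Px$ and $\langle v,x\rangle$ replaced by the rescaled predictions of trackers 1 and 2.

After these predictions, the point is *marked* independently with probability $\pi=\tilde\mu^2/\alpha\le1$. If it is both long and marked, it is adjoined to $V$.

For each query, let $D_1$ and $D_2$ be the differences of the fine and coarse predictions. The oracle replies with bias $\beta(D,D_1,D_2)$, which satisfies Assumption 1. For the analysis, we stop the process as soon as $\dim V=k$. Let $E_1$ be the event that this happens, and let $\mathbb P$ be the law of the stopped process.

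*Prediction errors.* The fine error is zero outside $\mathcal E$. At a short point, it is at most $\Lambda/\sqrt K$ times the error of tracker 3. At a long point, it is at most $1$. Each long point raises $\dim V$ with probability $\pi$, so the expected number of long points is at most $k/\pi$. By Lemma 5,

$$\tilde\mu^2\,\mathrm E\sum|f-f_1|^{2p}\le C\tilde\mu^2T(\alpha nK)^{-p}+\alpha k\le C\alpha n.\tag{15}$$

For $\|x\|^2<4K$, both $\langle v,x\rangle$ and its coarse prediction have magnitude at most $2\sqrt K$. In this range, formula (13) is $C$-Lipschitz in $x^{\mathsf T}Px$ and $K^{-1/2}$-Lipschitz in $\langle v,x\rangle$. The coarse error is therefore at most $CK\sqrt n$ times the error of tracker 1, plus twice the error of tracker 2. Hence

$$\tilde\mu^2\,\mathrm E\sum|f-f_2|^{2p}\le C\tilde\mu^2T\Big(\frac{K^2}{\alpha n}\Big)^p\le C\alpha nK^{3p}\le C\alpha n^2.\tag{16}$$

*The null space is not learned.* Define $\mathbb P'$ by making trackers 1 and 2 blank and replying with bias $\beta_2(D_2)$. Lemmas 5 and 6, together with (15) and (16), give

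$$\mathrm{KL}(\mathbb P\|\mathbb P')\le C\alpha n^2.$$

Under $\mathbb P'$, all $2T$ query points can be generated independently of $P$, $v$ and the marks.

Fix points $x_1,\dots,x_k$, each at distance greater than $\Lambda$ from the span of its predecessors. We claim that

$$\Pr\{\|Px_i\|\le1\text{ for all }i\}\le2e^{-nk}.\tag{17}$$

Realize $P$ as the projection onto the row space of a standard Gaussian $r\times n$ matrix $X$. By orthogonal invariance, $\|X\|$ is independent of $P$. Since $\mathrm E\|X\|\le2\sqrt n$ [8], we have $\|X\|\le4\sqrt n$ with probability at least $1/2$. The left side of (17) is thus at most

$$2\Pr\{\|Xx_i\|\le4\sqrt n\text{ for all }i\}.$$

Given its predecessors, $Xx_i$ is Gaussian with covariance at least $\Lambda^2I_r$. Multiplying its maximal density by the volume of the ball bounds each conditional probability by $(16en/(r\Lambda^2))^{r/2}$. This is at most $e^{-n}$ for large $\Lambda$, which proves (17).

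The event $E_1$ requires $k$ marked points of this kind in $\mathcal E$. Since $2T\pi\le4n^{p+2}$, for large $n$ a union bound gives

$$\mathbb P'(E_1)\le2(2T\pi)^ke^{-nk}\le e^{-nk/2}.$$

By (11), $\mathbb P(E_1)\le1/4$ for small $\alpha$ and large $n$.

*The minimizer is not found.* Let $E_2$ be the event that $E_1$ does not occur and the output satisfies (14). Define $\mathbb P''$ by making trackers 2 and 3 blank and replying with bias $\beta_1(D_1,D_2)$. Tracker 1 is unchanged. Lemmas 5 and 6 and inequality (15) give

$$\mathrm{KL}(\mathbb P\|\mathbb P'')\le C\alpha n.$$

Condition on $P$. Under $\mathbb P''$, the process depends on $v$ only through $\langle v,x\rangle$ for the points adjoined to $V$. On $E_2$ there are fewer than $k$ of them. Project these points, followed by $H^{1/2}\hat x$, onto the null space of $P$. Orthonormalize them in order, and complete the list to $k$ vectors in that null space.

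Each of these vectors is chosen using only independent randomness and the coordinates of $v$ along the earlier ones. By rotational invariance, the $k$ coordinates have the same joint law as the first $k$ coordinates of a uniform unit vector in $\mathbb R^{n-r}$. Their Euclidean norm has mean at most $\sqrt{k/(n-r)}\le1/4$. On $E_2$ it exceeds $1/2$, by (14).

Thus (5) gives $\mathbb P''(E_2)\le2e^{-cn}$, and (11) gives $\mathbb P(E_2)\le1/4$ for small $\alpha$ and large $n$.

The algorithm succeeds with probability at most $\mathbb P(E_1)+\mathbb P(E_2)\le1/2$. Some fixed pair $(P,v)$ therefore defeats it. Since $T\ge cQ^pN$, the theorem follows. $\square$
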